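# A short proof of the characterization of preserved extreme points in Lipschitz-free spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliaga and Guirao characterized the preserved extreme points of the unit ball of the Lipschitz-free space over a complete metric space. We give a short proof from textbook functional analysis. It includes a proof of Weaver's theorem that such points are molecules, which the earlier proofs quote. It uses no measures, no extension theorem and no estimates for slices.

## 1. Introduction

Let $(X,d)$ be a metric space with base point $e$ and at least two points. Let $\mathrm{Lip}_0(X)$ be the space of real Lipschitz functions vanishing at $e$, normed by the Lipschitz constant $L(f)$. The Lipschitz-free space $\mathcal F(X)$ is the closed linear span in $\mathrm{Lip}_0(X)^*$ of the evaluations $j(x)\colon f\mapsto f(x)$. A *molecule* is an element
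$$u_{xy}=\frac{j(x)-j(y)}{d(x,y)},\qquad x\ne y .$$
Let $B$ be the closed unit ball of $\mathrm{Lip}_0(X)^*=\mathcal F(X)^{**}$. A *preserved extreme point* of $B_{\mathcal F(X)}$ is an extreme point of $B$ that belongs to $\mathcal F(X)$.

For distinct $p,q\in X$, consider the following condition.

> **(U)** For every $\varepsilon>0$ there is $\delta>0$ such that $d(p,r)+d(r,q)\ge d(p,q)+\delta$ whenever $r\in X$ and $d(r,\{p,q\})\ge\varepsilon$.

**Theorem.**

**(a)** *A molecule $u_{pq}$ is a preserved extreme point if and only if $p,q$ satisfy* (U).

**(b)** *If $X$ is complete, every preserved extreme point is a molecule.*

**(c)** *Condition* (U) *holds if and only if $d(p,q)<d(p,r)+d(q,r)$ for all $r\in\beta X\setminus\{p,q\}$.*

In (c), $d(p,\cdot)$ and $d(q,\cdot)$ are extended continuously to the Stone–Čech compactification $\beta X$, with values in $[0,\infty]$. Together, the three parts give the Main Theorem of [AG], as well as its Theorem 4.1 for spaces that need not be complete.

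### Previous proofs

The substantial assertions are the sufficiency of (U) and part (b).

Aliaga and Guirao [AG] prove sufficiency by representing functionals as measures on the Stone–Čech compactification of $\{(x,y):x\neq y\}$. They localize these measures using a family of functions built by Lipschitz extension. As they report, Weaver independently obtained the resulting characterization of compact concave spaces.

The simplest earlier proof I know is due to García-Lirola, Petitjean, Procházka and Rueda Zoca [GPPR, Theorem 2.6]. It also shows that $u_{pq}$ is a denting point. It combines a function of Ivakhno, Kadets and Werner [IKW] with:

- a lemma comparing the diameters of slices of the ball with those of slices of the set of molecules;
- a two-parameter family of almost norming functions, obtained by Lipschitz extension;
- a case analysis of the molecules in a slice and an estimate of their mutual distances.

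Part (b) is Weaver's theorem [W, Corollary 2.5.4]. It is quoted in [AG]. In [GPPR] it is deduced from Weaver's theorem on normal functionals [W, Theorem 2.5.3]. It can now also be deduced from the theory of supports, through [ANPP, Lemma 2.10], or from the deeper theorem that every extreme point is a molecule [APS].

### What is new

The theorem is known. The contribution is a simpler argument for each of its two substantial assertions.

1. **Sufficiency.** We do not analyse convex decompositions of $u_{pq}$ or slices containing it. We use the Krein–Milman theorem to select *some* extreme point of $B$ by means of two fixed functions, and observe that it can only be $\pm u_{pq}$. This removes the measures of [AG] and all three items listed above.
2. **Part (b).** One application of the product rule shows that, when molecules converge weakly to a nonzero element of $\mathcal F(X)$, their endpoints are Cauchy along a subnet. No separate cases are needed for endpoints that escape to infinity or stay bounded without clustering.

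Several ingredients are borrowed. The function $m$ below is an affine image of the function of [IKW], and estimate (1) is theirs. A function that is locally constant at $p$ and $q$ is used in [AG], and the arguments for necessity and for (c) are essentially from there. Milman's theorem and distances to finite sets are used in [GPPR, §2], following [W]. The product rule for difference quotients is standard, and is applied to representing measures in [A, Lemma 11]. No result from these papers is assumed.

## 2. Standard facts

We apply $\varphi\in\mathrm{Lip}_0(X)^*$ to any Lipschitz function by setting $\varphi(f)=\varphi(f-f(e))$. The *truncation* of $f$ to $[\alpha,\beta]$ is $\max(\alpha,\min(f,\beta))$. Its Lipschitz constant is at most $L(f)$.

**(F1)** *Every extreme point of $B$ is a weak\* limit of a net of molecules.*

Indeed, $\sup_{x\ne y}u_{xy}(f)=L(f)$, so by Hahn–Banach the weak\* compact set $B$ is the weak\* closed convex hull of the molecules. Milman's theorem says that if a compact convex set is the closed convex hull of a set $A$, then its extreme points lie in $\overline A$.

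**(F2)** *If $\mu\in\mathcal F(X)$ and a net $f_\alpha$ converges pointwise to $f$ with $\sup_\alpha L(f_\alpha)<\infty$, then $\mu(f_\alpha)\to\mu(f)$.*

This is clear for finite combinations of evaluations, and it passes to norm limits.

Finally, every net has a *universal* subnet, meaning one that lies eventually in any given set or eventually in its complement. Bounded real functions converge along a universal net. If such a net lies eventually in a finite union of sets, then it lies eventually in one of them.

## 3. Proof of the theorem

Given distinct $p,q\in X$, write
$$D=d(p,q),\qquad a=d(\cdot,q),\qquad b=d(\cdot,p),\qquad s=a+b\ge D,\qquad g=\min(a,b).$$
Condition (U) says that $s(x_i)\to D$ implies $g(x_i)\to0$, for every net $(x_i)$ in $X$.

### (a) Sufficiency

Let $m=a/s$, and let $h$ be the truncation of $a$ to $[D/3,2D/3]$. Then $h$ is constant near $p$ and constant near $q$, and
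$$u_{pq}(m)=1/D,\qquad u_{pq}(h)=1/3 .$$
In the identity
$$m(x)-m(y)=\frac{b(y)\,\bigl(a(x)-a(y)\bigr)-a(y)\,\bigl(b(x)-b(y)\bigr)}{s(x)\,s(y)},$$
the numerator has modulus at most $s(y)\,d(x,y)$. By symmetry in $x$ and $y$,
$$|u_{xy}(m)|\le\frac1{\max(s(x),s(y))}\le\frac1D. \tag{1}$$
Hence $K=\{\varphi\in B:\varphi(m)=1/D\}$ is a weak\* compact face of $B$ containing $u_{pq}$.

Since $u_{pq}(h)\ne0$, the Krein–Milman theorem gives an extreme point $\varphi$ of $K$ with $\varphi(h)\ne0$. As $K$ is a face, $\varphi$ is extreme in $B$. By (F1), $\varphi=\lim_i u_{x_iy_i}$ for some net of molecules.

By (1), $s(x_i)\to D$ and $s(y_i)\to D$. By (U), we may pass to a subnet along which $x_i\to x$ and $y_i\to y$ with $x,y\in\{p,q\}$. If $x=y$, then $h(x_i)=h(y_i)$ eventually, contradicting $\varphi(h)\neq0$. So $x\ne y$ and $\varphi=u_{xy}=\pm u_{pq}$. Thus $u_{pq}$ is extreme in $B$. ∎

### (a) Necessity

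If (U) fails, there are $\varepsilon>0$ and $r_n\in X$ with $s(r_n)\to D$ and $g(r_n)\ge\varepsilon$. We have
$$u_{pq}=\frac{d(p,r_n)}{D}\,u_{pr_n}+\frac{d(r_n,q)}{D}\,u_{r_nq}.$$
Both coefficients are at least $\varepsilon/D$, and their sum tends to $1$. Pass to a subnet along which the coefficients converge and $u_{pr_n}\to\varphi$, $u_{r_nq}\to\psi$ weak\* in $B$. Then $u_{pq}=t\varphi+(1-t)\psi$ with $0<t<1$. Moreover,
$$\psi(g)=\lim\frac{g(r_n)}{d(r_n,q)}\ge\frac\varepsilon D>0=u_{pq}(g).$$
So $\psi\ne u_{pq}$, and $u_{pq}$ is not extreme in $B$. ∎

### (b) Preserved extreme points are molecules

Let $\mu\in\mathcal F(X)$ be extreme in $B$, so that $\mu\ne0$. By (F1), $\mu=\lim_i u_{x_iy_i}$, and we may take the net $(x_i,y_i)$ to be universal. By truncation and (F2), there is a *bounded* Lipschitz function $f$ with $\mu(f)\ne0$. After scaling $f$ and subtracting a constant, we have
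$$\mu(f)=1,\qquad f(y_i)\to0 .$$

For a nonempty finite set $S\subset X$, put $w_S=\min(1,d(\cdot,S))$. The product rule
$$u_{xy}(w_Sf)=w_S(x)\,u_{xy}(f)+f(y)\,u_{xy}(w_S)$$
gives $L(w_Sf)\le L(f)+\|f\|_\infty$. Taking the limit along the net, it also gives
$$\mu(w_Sf)=\lim_i w_S(x_i). \tag{2}$$

As $S$ increases, $w_Sf\to0$ pointwise. So by (F2) and (2), for each $\varepsilon\in(0,1)$ there is $S$ with $\lim_i w_S(x_i)<\varepsilon$. Then $x_i$ lies eventually in a finite union of balls of radius $\varepsilon$, hence eventually in one of them. Thus $(x_i)$ is Cauchy, and by completeness it converges to some $p\in X$. The same argument applied to $-\mu=\lim_i u_{y_ix_i}$ shows that $(y_i)$ converges to some $q\in X$. Note that $f(q)=0$.

Suppose $p=q$. The truncation $f_n$ of $f$ to $[-1/n,1/n]$ agrees with $f$ near this point, so $\mu(f_n)=\mu(f)=1$ for all $n$. Since $f_n\to0$, this contradicts (F2). Hence $p\ne q$, and $\mu=\lim_iu_{x_iy_i}=u_{pq}$. ∎

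### (c) The formulation in $\beta X$

Extend $a$ and $b$, and hence $s$ and $g$, continuously to $\beta X$. Then $s\ge D$ everywhere. If $a(r)=0$, a net in $X$ converging to $r$ also converges to $q$, so $r=q$. Likewise $b(r)=0$ forces $r=p$. Thus $g$ vanishes exactly at $p$ and $q$.

Suppose (U) holds and $s(r)=D$. Applying (U) to a net in $X$ converging to $r$ gives $g(r)=0$, so $r\in\{p,q\}$. Conversely, suppose $s>D$ on $\beta X\setminus\{p,q\}$. Then $s-D$ is bounded away from $0$ on each compact set $\{g\ge\varepsilon\}$, which gives (U). ∎

This completes the proof of the theorem.

## 4. Supplement: denting points

This section is not needed for the theorem. It shows that the same functions $m$ and $h$ also give the additional conclusion of [GPPR], that $u_{pq}$ lies in slices of arbitrarily small diameter. The argument condenses their case analysis into one inequality.

**Proposition.** *Assume* (U), *scale the metric so that $D=1$, and write $u=u_{pq}$. Let $0<\varepsilon\le1/3$, take $\delta$ from* (U), *and put $k=6h+6(1+1/\delta)\,m$. Then*
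$$\|u-\varphi\|\le28\varepsilon+(u-\varphi)(k)\qquad\text{for all }\varphi\in B .$$
*In particular, the slice $\{\varphi\in B:\varphi(k)>u(k)-\varepsilon\}$ contains $u$ and lies within distance $29\varepsilon$ of $u$.*

*Proof.* The set of $\varphi$ satisfying the inequality is convex and weak\* closed, so it suffices to treat $\varphi=u_{xy}$. We always have $\|u-\varphi\|\le2$, and (1) gives $(u-\varphi)(m)\ge0$. Also $L(h)\le1$ and $u(6h)=2$.

- Suppose $g(x)\ge\varepsilon$ or $g(y)\ge\varepsilon$. Then (1) gives $(u-\varphi)(m)\ge\delta/(1+\delta)$, so $(u-\varphi)(k)\ge(2-6)+6=2$.
- Suppose $d(x,p)<\varepsilon$ and $d(y,q)<\varepsilon$. Then
$$u-\varphi=\bigl(j(p)-j(x)\bigr)-\bigl(j(q)-j(y)\bigr)+\bigl(d(x,y)-1\bigr)\varphi$$
has norm at most $4\varepsilon$, and therefore $(u-\varphi)(k)\ge-24\varepsilon$.
- In the remaining case, $d(x,q)<\varepsilon$ or $d(y,p)<\varepsilon$. Then $h(x)=\min h$ or $h(y)=\max h$. So $\varphi(h)\le0$ and $(u-\varphi)(k)\ge2$.

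The inequality holds in each case. ∎
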